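\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\theparagraph}{\arabic{paragraph}}
\newenvironment{thm}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\qeds}{\qed\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\OP}{\mathbb{O}\mathrm{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A sphere theorem for skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
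Let $M$ be a closed $n$-manifold immersed in a unit ball with normal curvatures at most $\kappa$.
By Petrunin's theorem, if $\kappa<\sqrt{4/3}$, then $M$ is a sphere; equivalently, it has category~$1$.
We show that this bound on the category survives for every $\kappa<\sqrt{5/3}$ on the skeleta of dimension up to order $n/\ln n$, and that $\pi_1M$ is trivial or infinite cyclic if $n$ is large.
The constant $\sqrt{5/3}$ is optimal.
We also find, for all $n\ge3$, all immersions of non-simply-connected manifolds with $\kappa\le\sqrt{3/2}$.
\end{abstract}

\paragraph{Introduction.}
Consider a closed connected $n$-manifold $M$ that is smoothly immersed in an $r$-ball in $\RR^d$; the codimension is arbitrary.
Suppose that its normal curvatures are at most $\kappa\cdot\tfrac1r$.
\textit{How much topology can $M$ have?}

For $\kappa\ge\sqrt3$ there are no restrictions, as was shown by Michael Gromov \cite{gromov}.
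At the other end, Anton Petrunin \cite{petrunin} proved that \textit{$M$ is homeomorphic to a sphere if $\kappa<\sqrt{4/3}$}, and that the Veronese embeddings of the projective planes are the only new cases at $\kappa=\sqrt{4/3}$.

Otis Chodosh and Chao Li \cite{chodosh-li} replaced homeomorphism by diffeomorphism.
They also proved that \textit{$M$ is conformal to a positively curved manifold if $\kappa<\sqrt{3/2}$}, and immersed $\Sph^{n-1}\times\Sph^1$ with $\kappa=\sqrt{3/2}$.
Tsz-Kiu Aaron Chow and Jingbo Wan \cite{chow-wan} used Ricci flow with surgery to show that \textit{an orientable $3$-manifold with $\kappa\le\sqrt{3/2}$ is diffeomorphic to $\Sph^3$, $\RP^3$, or $\Sph^2\times\Sph^1$}, and that the immersion of $\RP^3$ has to be Veronese.

The example of Chodosh and Li shows that the sphere theorem cannot be extended literally to $\sqrt{3/2}$ or beyond.
\textit{Does any part of it survive?}

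Recall that a map $K\to M$ has \emph{category} at most $1$ if $K$ is covered by two open sets, on each of which the map is null-homotopic.
A closed manifold is homeomorphic to a sphere if and only if its identity map has category at most $1$.
Thus, Petrunin's theorem says that for $\kappa<\sqrt{4/3}$ all maps to $M$ have category at most $1$.

In this note, we prove the same for every $\kappa<\sqrt{5/3}$ and all maps from polyhedra of dimension up to order $n/\ln n$ (see \S~\ref{thm:skeleta}).
The constant cannot be improved, even for two-dimensional polyhedra; a border case is a sphere bundle over the Veronese surface (see \S~\ref{examples}).
In addition, we extend the theorem of Chow and Wan on non-simply-connected manifolds to all dimensions $n\ge3$, with congruence in place of diffeomorphism (see \S~\ref{thm:rigidity}).

\paragraph{Sphere theorem for skeleta.}\label{thm:skeleta}
\textit{For every $\kappa<\sqrt{5/3}$ there is $\varepsilon>0$ with the following property.
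Let $M$ be a closed connected $n$-manifold immersed in a closed $r$-ball in $\RR^d$ with normal curvatures at most $\kappa\cdot\tfrac1r$.
Suppose that $k\ln k\le\varepsilon n$ for an integer $k\ge2$.
Then}
\begin{itemize}
\item[(a)] \textit{$\pi_1M$ is trivial or infinite cyclic;}
\item[(b)] \textit{every continuous map from a compact $k$-dimensional polyhedron to $M$ has category at most $1$.}
\end{itemize}
\textit{Moreover, part} (a) \textit{holds whenever $\kappa^2<\tfrac53-\tfrac8{n-1}$.}

\medskip

In particular, the product of two cohomology classes of positive degree vanishes if its degree is at most $k$.

Petrunin's proof rests on the fact that a small ball contains no large equilateral triangle.
We apply this idea to triangles whose vertices are geodesic spheres rather than points.
In large dimensions, most pairs of points on two such spheres lie at nearly the same distance, so the spheres behave as points do (\S~\ref{average}).
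On the other hand, their barycenters lie deep inside the ball, which improves the constant.
The rest of the proof is topological (\S~\ref{topology}).

We will use a special case of Axel Schur's lemma; see \cite[Theorem 5.1]{sullivan} and \cite[\S~2]{petrunin}.

\begin{thm}{Bow lemma}
Suppose a curve in $\RR^d$ has length $\ell\in(0,\pi)$ and curvature at most $2$.
Then its endpoints lie at distance at least $\sin\ell$.
Equality holds only for an arc of a circle of radius $\tfrac12$.
\end{thm}

The following conventions hold in all the proofs.
We rescale so that the normal curvatures are at most $2$; the ball has radius $r=\tfrac\kappa2$ and is centered at the origin.
Denote by $X$ the universal cover of $M$, by $\dist$ its intrinsic distance, by $\Gamma=\pi_1M$ the group of deck transformations, and by $f\colon X\to\RR^d$ the lifted immersion.
By the bow lemma,
\begin{equation}\label{eq:bow}
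|f(x)-f(y)|^2\ge1-\bigl(\dist(x,y)-\tfrac\pi2\bigr)^2
\quad\text{and}\quad
\dist(x,gx)\ge\pi
\end{equation}
for all $x,y\in X$ and $g\in\Gamma\setminus\{1\}$.

Let $\II$ be the second fundamental form.
For orthonormal tangent vectors $u$ and $v$, set
\[
h=\tfrac12\bigl(\II(u,u)+\II(v,v)\bigr),\quad
h_1=\tfrac12\bigl(\II(u,u)-\II(v,v)\bigr),\quad
h_2=\II(u,v).
\]
The bound on normal curvatures gives $|h\pm h_i|\le2$, and hence $|h|^2+|h_i|^2\le4$.
By the Gauss formula, $\sec(u,v)=|h|^2-|h_1|^2-|h_2|^2$.
Therefore (compare \cite{chodosh-li}),
\begin{equation}\label{eq:gauss}
3|h|^2-8\le\sec(u,v)\le4.
\end{equation}
By the bow lemma, geodesic loops have length at least $\pi$.
Together with \eqref{eq:gauss}, this shows that the injectivity radius of $X$ is at least $\tfrac\pi2$.

Finally, for a unit vector $u\in\T_x$, set
\[e(u)=\exp_x(\tfrac\pi4u).\]
The points $e(u)$ and $e(-u)$ are the ends of a geodesic of length $\tfrac\pi2$, so their images in $\RR^d$ lie at distance at least $1$.

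\paragraph{Averaged distance.}\label{average}
Choose $\delta>0$ such that
\begin{equation}\label{eq:delta}
\kappa^2<\tfrac53-\tfrac8{n-1}-12\delta^2.
\end{equation}
If $\varepsilon$ is small, then $n$ is large, and we can take $\delta$ that depends only on $\kappa$; say, $24\delta^2=\tfrac53-\kappa^2$.
The proof of (a) will use nothing but \eqref{eq:delta}.

Given $x,y\in X$, let $u\in\T_x$ and $v\in\T_y$ be independent uniformly distributed unit vectors.
Set
\[\psi(x,y)=\EE\,\dist(e(u),e(v)).\]
The function $\psi$ is symmetric, $\Gamma$-invariant, and uniformly continuous.
The triangle inequality and \eqref{eq:bow} give
\begin{equation}\label{eq:psi}
|\psi(x,y)-\dist(x,y)|\le\tfrac\pi2
\quad\text{and}\quad
\psi(x,y)+\psi(x,gy)\ge\pi\quad\text{if}\quad g\ne1.
\end{equation}

By \eqref{eq:gauss} and the Rauch comparison, the map $e$ is Lipschitz on each unit tangent sphere, with constant $\sinh(\sqrt8\cdot\tfrac\pi4)/\sqrt8<\sqrt3$.
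Hence $\dist(e(u),e(v))$ is a $\sqrt6$-Lipschitz function on $\Sph^{n-1}\times\Sph^{n-1}$.
This product has first eigenvalue $n-1$ and Ricci curvature $n-2$.
The Poincar\'e inequality and the concentration of measure \cite{ledoux} imply that
\begin{align}
\EE\bigl(\dist(e(u),e(v))-\psi(x,y)\bigr)^2&\le\tfrac6{n-1},\label{eq:variance}\\
\mathbb{P}\bigl(\dist(e(u),e(v))>\psi(x,y)+t\bigr)&\le\exp\bigl(-\tfrac{n-2}{12}t^2\bigr)\quad\text{for}\quad t>0.\label{eq:levy}
\end{align}

\begin{thm}{Triangle lemma}
There are no points $x_1,x_2,x_3\in X$, distinct or not, such that $|\psi(x_i,x_j)-\tfrac\pi2|\le3\delta$ for all $i\ne j$.
\end{thm}

\parit{Proof.}
Assume such points exist.
Let $b_i=\EE f(e(u_i))$, where $u_i\in\T_{x_i}$ are independent uniformly distributed unit vectors.
Pairing $u_i$ with $-u_i$, we see that $b_i$ is an average of midpoints of segments of length at least $1$ in the ball.
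Therefore, $|b_i|^2\le r^2-\tfrac14$.

If $i\ne j$, then \eqref{eq:bow} and \eqref{eq:variance} give
\[
2r^2-2\langle b_i,b_j\rangle\ge\EE|f(e(u_i))-f(e(u_j))|^2\ge1-9\delta^2-\tfrac6{n-1}.
\]
Adding up and using $r=\tfrac\kappa2$, we get
\[
|b_1+b_2+b_3|^2\le\tfrac94\bigl(\kappa^2-\tfrac53+\tfrac8{n-1}+12\delta^2\bigr).
\]
By \eqref{eq:delta}, the right-hand side is negative --- a contradiction.
\qeds

The next lemma is the only place where the bound on $k$ is used.
Its proof combines the net argument from Vitali Milman's proof of Dvoretzky's theorem \cite{milman-schechtman} with the Lov\'asz local lemma \cite[5.1.2]{alon-spencer}.
The latter says that finitely many events can be avoided simultaneously if each has probability at most $\tfrac1{3m}$ and is independent of the collection of the others, after at most $m-1$ of them are removed.

\begin{thm}{Contraction lemma}
Let $K$ be a compact polyhedron of dimension at most $k$, and let $\beta\colon K\to X$ be a continuous map.
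Suppose there is $x\in X$ such that $\psi(x,\beta(z))\le\tfrac\pi2-\delta$ for all $z\in K$.
If $\varepsilon$ is small in terms of $\delta$, then $\beta$ is null-homotopic.
\end{thm}

\parit{Proof.}
It suffices to find unit vectors $u(z)\in\T_x$ and $v(z)\in\T_{\beta(z)}$ that depend continuously on $z$ and satisfy
\begin{equation}\label{eq:near}
\dist(e(u),e(v))<\tfrac\pi2.
\end{equation}
Indeed, the bound on the injectivity radius then provides geodesic homotopies from $\beta$ to $e\circ v$, further to $e\circ u$, and finally to the constant $x$.

Embed $K$ in $\RR^l$ with $l=2k+1$, and extend $\beta$ to a compact neighborhood $N$ of $K$ by a retraction.
We may assume that $l+1\le\tfrac n{16}$.

Let $\xi_0,\dots,\xi_l,\eta_0,\dots,\eta_l$ be independent standard Gaussian vectors in $\RR^d$.
Given $z\in N$ and $a\in\Sph^l$, project $\sum a_i\xi_i$ to $\T_x$ and $\sum a_i\eta_i$ to $\T_{\beta(z)}$.
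Let us say that $z$ is \emph{good} if for every $a\in\Sph^l$ both projections are nonzero and their directions $u$ and $v$ satisfy \eqref{eq:near}.

Fix $z$.
The two projections are obtained by applying two independent Gaussian $n\times(l+1)$ matrices to $a$.
With probability at least $1-4\exp(-\tfrac n{32})$, all their singular values lie in $[\tfrac12\sqrt n,\tfrac32\sqrt n]$; see \cite[Theorem II.13]{davidson-szarek}.
In this case, $u$ and $v$ are $3$-Lipschitz in $a$, and so $\dist(e(u),e(v))$ is $11$-Lipschitz.
The sphere $\Sph^l$ has a $\tfrac\delta{44}$-net with at most $(1+\tfrac{140}\delta)^{l+1}$ points.
Let us apply \eqref{eq:levy} with $t=\tfrac\delta2$ at each of them.
We get that $z$ is good with probability at least $1-p$, where
\[
p=4\exp(-\tfrac n{32})+(1+\tfrac{140}\delta)^{l+1}\exp(-\tfrac{n-2}{48}\delta^2).
\]

For each value of the random vectors, the set of good points is open.
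Therefore, each $z\in N$ has a neighborhood that consists of good points with probability at least $1-2p$.
By compactness, the same holds for all subsets of $N$ of sufficiently small diameter.

Consider the standard triangulation of a fine cubical grid in $\RR^l$; each of its vertices belongs to $(l+1)!$ simplices of dimension $l$.
Assign to each vertex its own pair of Gaussian vectors.
An $l$-simplex that meets $K$ gets $l+1$ pairs, and with probability at least $1-2p$ all its points are good for these pairs.
Each simplex shares a vertex with at most $m=(l+1)\cdot(l+1)!$ simplices, itself included.
Since $k\ln k\le\varepsilon n$, we have $2p\le\tfrac1{3m}$ for small $\varepsilon$.
By the local lemma, some choice of the vectors works for all these simplices at once.
It remains to take for $a$ the normalized vector of barycentric coordinates of $z$.
\qeds

\paragraph{Spaces without triangles.}\label{topology}
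Take a fine $\Gamma$-invariant triangulation of $X$.
Interpolate the function $\tfrac\pi2-2\delta-\psi$ from the pairs of vertices, linearly in each argument.
We get a continuous symmetric $\Gamma$-invariant function $\varphi$ on $X\times X$ such that each $\varphi(x,\cdot)$ is piecewise linear and
\[|\varphi-(\tfrac\pi2-2\delta-\psi)|<\tfrac\delta2.\]

By the triangle lemma, \textit{$\varphi$ cannot vanish on all three pairs of a triple}.
Since $\psi(x,x)\le\tfrac\pi2$, the same lemma applied to the triple $x,x,x$ gives $\varphi(x,x)>0$.
By \eqref{eq:psi}, $\varphi(x,y)<0$ if $\dist(x,y)\ge\pi$.

A subset of $X$ will be called \emph{small} if $\varphi(x,\cdot)\ge0$ on it for some $x$.
By \eqref{eq:psi}, a small set is disjoint from all its translates by $\Gamma\setminus\{1\}$.

Denote by $D_x$ the connected component of $x$ in the set $\{\varphi(x,\cdot)>0\}$.
Its closure $\bar D_x$ is a small compact polyhedron.
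Since $M$ is compact, $D_x$ contains a ball of fixed radius centered at $x$.

The connected components of $X\setminus\bar D_x$ will be called \emph{branches} at $x$; there are finitely many of them.
If $A$ is a branch, then both $\bar A$ and $X\setminus A$ are connected.
Since $X$ is simply connected, the Mayer--Vietoris sequence shows that $\partial A$ is connected.
The function $\varphi(x,\cdot)$ vanishes on $\partial A$, so $\varphi$ has no zeros on $\partial A\times\partial A$.
It follows that
\begin{equation}\label{eq:wall}
\varphi>0\ \text{on}\ \partial A\times\partial A,
\quad\text{and}\quad
\partial A\subset D_y\ \text{for every}\ y\in\partial A.
\end{equation}

\begin{thm}{Translation lemma}
For every $g\in\Gamma\setminus\{1\}$ there is a point $x$ and a branch $A$ at $x$ such that $g\bar D_x\subset A$ and $T\subset gT$, where $T=X\setminus A$.

In particular, $g$ has infinite order and $X$ has at least two ends.
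\end{thm}

\parit{Proof.}
Start with any point $x_0$.
Given $x_j$, the connected set $g\bar D_{x_j}$ is disjoint from $\bar D_{x_j}$, so it lies in a branch $A_j$ at $x_j$.
Set $T_j=X\setminus A_j$ and choose $x_{j+1}\in\partial A_j$.

The branch $A_{j+1}$ contains the point $gx_{j+1}\in g\bar D_{x_j}\subset A_j$, and by \eqref{eq:wall} it avoids $\partial A_j$.
Hence $A_{j+1}\subset A_j$.
In particular, $x_i\notin D_{x_j}$ for $i>j$, and the sequence $x_j$ is unbounded.

The set $T_j$ is connected and avoids $\partial(gT_j)\subset g\bar D_{x_j}$.
Therefore, either $T_j\subset gT_j$ or $T_j\cap gT_j=\varnothing$.
In the second case, $\partial A_j$ separates $x_0$ from $gx_0$, so $x_j$ lies within distance $\pi$ of a fixed path from $x_0$ to $gx_0$.
This cannot hold for all $j$, which proves the first statement.

Now $x\in T$ and $gx\notin T$.
Since $T\subset gT$, we get that $g^ix\in T$ if and only if $i\le0$.
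Thus, $g$ has infinite order, and both sides of the compact set $\partial A$ are unbounded.
\qeds

\begin{thm}{Tripod lemma}
The space $X$ has at most two ends.
\end{thm}

\parit{Proof.}
Assume that proper paths $\gamma_1,\gamma_2,\gamma_3\colon[0,\infty)\to X$ start at one point and go to three distinct ends.

Consider the join of three copies of $\{1,2,3\}$.
Its points are described by labels $a_1,a_2,a_3\in\{1,2,3\}$ and weights $t_1,t_2,t_3\ge0$ with unit sum; a label with zero weight is ignored.
Remove the three open triangles with $a_1=a_2=a_3$, and denote the remaining complex by $J$.
The group $\ZZ_3$ acts on $J$ by cyclic permutation of the three copies.

Note that $J$ is simply connected.
Indeed, the join is simply connected.
Further, if $\{a,b,c\}=\{1,2,3\}$, then the boundary of the triangle $(a,a,a)$ bounds in $J$ the other seven faces of the octahedron $\{a,b\}*\{a,b\}*\{a,c\}$.

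Fix a large $R$.
A point of $J$ and a number $s\in[0,R]$ define three points $x_i=\gamma_{a_i}(st_i)$.
We get an equivariant map
\[
\Phi=\bigl(\varphi(x_2,x_3),\varphi(x_3,x_1),\varphi(x_1,x_2)\bigr)\colon J\times[0,R]\to\RR^3\setminus\{0\}.
\]
Let $F_+$ and $F_-$ be the sets where $\Phi$ is a positive and, respectively, a negative multiple of $(1,1,1)$.
They are closed and disjoint, and $J\times\{0\}\subset F_+$.

Suppose $s=R$.
Choose $i$ with $t_i\ge\tfrac13$.
Then $x_i$ lies at distance more than $\pi$ from the two paths other than $\gamma_{a_i}$.
By the definition of $J$, one of these two paths contains some $x_j$.
Hence $\varphi(x_i,x_j)<0$; that is, $F_+$ avoids $J\times\{R\}$.

Choose an invariant continuous function $\tau\colon J\times[0,R]\to[0,\pi]$ that equals $0$ on $F_+$ and $\pi$ on $F_-\cup(J\times\{R\})$.
Use $\tau$ as the polar angle on $\Sph^2$, and the direction of the projection of $\Phi$ to $(1,1,1)^\perp$ as the longitude.
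This defines a map from the suspension of $J$ to $\Sph^2$.
It sends the poles to the poles, and it is equivariant with respect to the action of $\ZZ_3$ on $\Sph^2$ by rotations.

Since $J$ is connected, there is an equivariant loop $\Sph^1\to J$.
Composing its suspension with our map, we get an equivariant map $\Sph^2\to\Sph^2$ that fixes both poles.
Such a map has degree $1$ modulo $3$.
But our loop is null-homotopic, so the degree vanishes --- a contradiction.
\qeds

\begin{thm}{Cutting lemma}
Let $A\subset X$ be a connected open set such that $\partial A\subset D_y$ for some $y$.
Let $C\subset X$ be a compact connected polyhedron, possibly empty, such that $\varphi>0$ on $C\times C$.
Then there is a polyhedron $W\subset A$, closed in $X$, such that all connected components of $A\setminus W$ and of $W\cup C$ are small.
\end{thm}

\parit{Proof.}
Let us call $A\cap\partial D_y$ the \emph{wall} of the pair $(A,y)$; it is a compact polyhedron.
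Each component $A'$ of $A\setminus\bar D_y$ is a branch at $y$.
Choose a point $y'\in\partial A'$.
By \eqref{eq:wall}, $\partial A'\subset D_{y'}$, so we can repeat the construction for each pair $(A',y')$, and so on.

We make one exception in this procedure.
Suppose that the wall of the current pair $(A,y)$ meets $C$; choose a point $w$ in the intersection.
Then $\varphi(w,\cdot)$ is positive on $C$, and it has no zeros on the wall, since $\varphi(y,w)=0$.
Therefore, $D_w$ contains $C$ together with all components of the wall that meet $C$.
In this case, we take $y'=w$ for each $A'$ whose boundary meets $C$.
The remaining components $A'$ are disjoint from $C$.
It follows that no subsequent wall meets $C$.
If two different components $A'$ meet $C$, then so does the wall between them.
Thus, at most one wall in the whole construction meets $C$.

We obtain a locally finite tree of pairs.
Along any path from its root, each new point lies outside the sets $D_y$ for all the previous points $y$.
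Choose a compact connected set $P$ that contains the initial point.
If $(A',y')$ is not the root and $A'$ meets $P$, then $\partial A'$ meets $P$, so $y'$ lies within distance $\pi$ of $P$.
Therefore, such pairs have bounded depth, and there are only finitely many of them.

Let $W$ be the union of all the walls.
The walls are disjoint and form a locally finite family; hence the components of $W\cup C$ are small.
Finally, $A\setminus W$ is the disjoint union of the small open sets $A'\cap D_{y'}$ taken over all the pairs.
\qeds

\parit{Proof of the sphere theorem for skeleta.}
Suppose $\Gamma$ is nontrivial.
By the translation and tripod lemmas, $\Gamma$ is torsion-free and has exactly two ends.
A two-ended group is virtually cyclic; therefore, $\Gamma\cong\ZZ$.
This proves (a).

Let us construct a $\Gamma$-invariant closed polyhedron $Z\subset X$ such that all components of $Z$ and of $X\setminus Z$ are small.
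If $\Gamma$ is trivial, apply the cutting lemma to $A=X$ and $C=\varnothing$.

Otherwise, apply the translation lemma to a generator $g$ of $\Gamma$; we get $x$, $A$, and $T$.
A compact connected set containing $x$ meets only finitely many translates of $\partial A$.
Therefore, the translates of $gT\setminus T=A\cap gT$ form a locally finite partition of $X$.
By \eqref{eq:wall}, the cutting lemma applies to $A$ and $C=g(\partial A)$.
The set $(W\cap gT)\cup C$ is closed and lies in $gT\setminus T$.
Take $Z$ to be the union of its translates.
Its components are small, and each component of $X\setminus Z$ lies in a translate of $A\setminus W$; so it is small as well.

Set $U_1=X\setminus Z$, and let $U_2$ be a thin invariant neighborhood of $Z$.
On each component of $U_i$ we have $\psi(x,\cdot)\le\tfrac\pi2-\delta$ for some $x$.
By \eqref{eq:psi}, these components project injectively to $M$.

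Now consider a map $K\to M$ as in (b).
After a subdivision, $K$ is a union of subcomplexes $K_1$ and $K_2$ that are mapped to the projections of $U_1$ and $U_2$, respectively.
On each component of $K_i$, the map lifts to a component of $U_i$.
By the contraction lemma, the map is null-homotopic on $K_i$, and hence on its regular neighborhood.
\qeds

\paragraph{Sphere bundles over projective spaces.}\label{examples}
The following maps are due to Chodosh and Li \cite[\S~3]{chodosh-li}.
For $1\le j<n$, consider the map of $\Sph^j\times\Sph^{n-j}$ defined by
\[
F(z,w)=\tfrac12\bigl(z\otimes w,\ z\otimes z-\tfrac1{j+1}\mathrm{Id}\bigr).
\]
It identifies only $(z,w)$ with $(-z,-w)$.
Denote its image by $V^n_j$; this is a sphere bundle over a Veronese image of $\RP^j$.

\begin{thm}{Proposition}
All normal curvatures of $V^n_j$ are equal to $2$, and $V^n_j$ lies on a sphere of radius $\tfrac12\sqrt{(2j+1)/(j+1)}$.
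\end{thm}

\parit{Proof.}
The second statement is immediate.
The induced metric is a product of round metrics.
Along a geodesic, $z$ and $w$ run along great circles with constant speeds, say $a$ and $b$.
Then $|F'|^2=\tfrac14(3a^2+b^2)$ and
\[|F''|^2=\tfrac14\bigl((a^2+b^2)^2+4a^2b^2+8a^4\bigr)=4|F'|^4.\]
\qeds

Thus, $\kappa=\sqrt{3/2}$ for $V^n_1$, and $\kappa=\sqrt{5/3}$ for $V^n_2$.
The first example shows that the group $\ZZ$ does appear in (a).
If $n\ge4$, then $\pi_1V^n_2=\ZZ_2$, and the bundle $V^n_2\to\RP^2$ has the section $z\mapsto(z,z)$.
The generator of $H^1(V^n_2;\ZZ_2)$ has nonzero square on this section, so its category exceeds $1$.
Therefore, \textit{both parts of our theorem fail for $\kappa=\sqrt{5/3}$ and $k=2$ in every dimension $n\ge4$}.

The next claim follows from the results of John Little \cite{little} and Kunio Sakamoto \cite[Theorem 3]{sakamoto}.

\begin{thm}{Claim}
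Suppose that a complete simply connected manifold of dimension $n\ge2$ is isometrically immersed in $\RR^d$ so that its geodesics run along circles of radius $\tfrac12$.
Then the immersion is an embedding as a round sphere, a Veronese embedding of $\CP^{n/2}$, $\HP^{n/4}$, or $\OP^2$, or the double covering of the Veronese embedding of $\RP^n$.
\end{thm}

With this normalization, the Veronese image of $\RP^n$ contains a regular $n$-simplex with unit edges.
So it does not fit in a ball of radius less than $\sqrt{n/(2n+2)}$.

\paragraph{Rigidity theorem.}\label{thm:rigidity}
\textit{Let $M$ be a closed connected manifold of dimension $n\ge3$ immersed in a closed $r$-ball in $\RR^d$ with normal curvatures at most $\sqrt{3/2}\cdot\tfrac1r$.
Suppose $M$ is not simply connected.
Then, up to rescaling and congruence, the immersion is the Veronese embedding of $\RP^3$ or a finite covering of $V^n_1$.}

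\medskip

This time we use tetrahedra instead of triangles, and a Borsuk--Ulam argument instead of concentration.

\parit{Proof.}
We keep the conventions of \S~\ref{thm:skeleta}; now $r^2=\tfrac38$.
Fix $g\in\Gamma\setminus\{1\}$.

\parit{Step 1: tetrahedra.}
Choose a point $x\in X$, a plane $\Pi\subset\T_x$, a path $y\colon[0,1]\to X$ from $x$ to $gx$, and an orthonormal $3$-frame along it; if $n=3$, we take the frame to be positively oriented.
Let $u\in\Pi$ be a unit vector, and let $v$ be a unit vector in the span of the frame at $y(s)$.
For $i,j\in\{\pm1\}$, set
\[\ell_{ij}=\dist(e(iu),e(jv))-\tfrac\pi2.\]
The four sums $\sum i\ell_{ij}$, $\sum j\ell_{ij}$, $\sum ij\ell_{ij}$, and $\sum\ell_{ij}$ define a section $\sigma$ of the bundle
\[L_1\oplus L_2\oplus(L_1\otimes L_2)\oplus\RR\quad\text{over}\quad\RP^1\times\RP^2\times[0,1],\]
where $L_1$ and $L_2$ are the tautological line bundles of the first two factors.

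Suppose $\sigma$ vanishes at $(u,v,s)$; that is, all $\ell_{ij}$ vanish.
By the bow lemma, the images $p_1,\dots,p_4$ of the points $e(\pm u)$, $e(\pm v)$ lie at distance at least $1$ from one another.
On the other hand,
\[\sum_{i<j}|p_i-p_j|^2=4\sum_i|p_i|^2-\Bigl|\sum_ip_i\Bigr|^2\le6.\]
Hence all the distances are equal to $1$, all $p_i$ lie on the boundary sphere, and $\sum p_i=0$.
By the equality case of the bow lemma, the geodesics through $u$ and $v$ are mapped to half-circles with midpoints $f(x)$ and $f(y(s))$.
Their centers are opposite; denote them by $c$ and $-c$, respectively.
Note that $|c|^2=\tfrac18$, and $c$ is determined by $\pm u$.

The first half-circle is tangent to the boundary sphere at its ends, where its direction is parallel to $f(x)-c$.
Therefore, $f(x)-c$ is orthogonal to $c$, and we get
\begin{equation}\label{eq:centers}
|f(x)|^2=\tfrac38,\qquad|f(x)+c|^2=\tfrac34,\qquad|f(y(s))+c|^2=\tfrac14.
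\end{equation}
In particular, $f(y(s))\ne f(x)$; so $\sigma$ has no zeros with $s=0$ or $s=1$.

By the triangle inequality and \eqref{eq:bow}, the last component of $\sigma$ is nonpositive for $s=0$ and nonnegative for $s=1$.
Therefore, the number of zeros of $\sigma$, counted modulo $2$, equals
\[\alpha_1\alpha_2(\alpha_1+\alpha_2)[\RP^1\times\RP^2]=1,\quad\text{where}\quad\alpha_i=w_1(L_i).\]
Thus, a zero exists.

Since $x$ is arbitrary, \eqref{eq:centers} shows that $f(X)$ lies on the boundary sphere.
Hence $\langle h,f\rangle=-1$ in \eqref{eq:gauss}, and $|h|^2\ge\tfrac83$.
We conclude that $\sec\ge0$, and
\begin{equation}\label{eq:flat}
\sec(u,v)=0\quad\Longrightarrow\quad\II(u,u)+\II(v,v)=-\tfrac{16}3f
\end{equation}
for any orthonormal pair $u,v$.

\parit{Step 2: a separating set.}
For $u\in\T_x$, consider the curve $\gamma_u(t)=f(\exp_x(tu))$, and set
\[Q(u)=\gamma_u'''(0)+4|u|^2\gamma_u'(0).\]
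This is a homogeneous cubic polynomial on each tangent space.

If $Q$ vanishes identically, then all geodesics run along circles of radius $\tfrac12$.
Since $f$ is not injective, the claim in \S~\ref{examples} shows that $M$ is the Veronese $\RP^n$.
It fits in our ball only if $n=3$.

From now on, assume that $Q$ does not vanish identically on some plane $\Pi\subset\T_x$, and use this plane in Step 1.
At each zero of $\sigma$ we have $Q(u)=0$, which leaves at most three possibilities for $\pm u\in\RP^1$.
Surround them by disjoint arcs.
The number of zeros over each arc, counted modulo $2$, does not change under a deformation of the framed path.
Since $X$ is simply connected, all our framed paths can be deformed into each other.
For one of the arcs, this number is odd.
Let $c$ be the corresponding center, and let $o=-c$.
It follows that \textit{every} path from $x$ to $gx$ meets the closed $\Gamma$-invariant set
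\[S=\{\,y\in X: |f(y)-o|=\tfrac12\ \text{ and }\ f(y)-o\perp\T_y\,\}.\]
By \eqref{eq:centers}, neither $x$ nor $gx$ belongs to $S$.

\parit{Step 3: a round hypersphere.}
Let $\gamma$ be the image of a unit-speed geodesic.
Set $\rho=|\gamma-o|$ and $q=\rho^2-\tfrac14$.
Then
\[q''+4q=1+4\rho^2+2\langle\gamma-o,\gamma''\rangle\ge(2\rho-1)^2.\]
If the geodesic starts in $S$, then $q(0)=q'(0)=0$, and
\[q(\ell)=\tfrac12\int_0^\ell\sin(2\ell-2t)\,(q''+4q)(t)\,dt.\]
Suppose it also ends in $S$ and has length $\ell\le\tfrac\pi2$.
Then $\rho\equiv\tfrac12$ and $\gamma''=-4(\gamma-o)$.
That is, the geodesic lies in $S$ and runs along a great circle of the sphere of radius $\tfrac12$ centered at $o$.

Thus, $S$ is locally convex, and its components lie at distance at least $\tfrac\pi2$ from one another.
By the structure theorem for convex sets \cite[1.5, 1.6]{cheeger-gromoll}, each component is a topological manifold with possibly empty boundary, and its interior is a smooth totally geodesic submanifold.
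Moreover, a shortest path in the component between interior points is a geodesic that stays in the interior.

Since $S$ separates $X$, Alexander duality provides a component $\Sigma$ with $H^{n-1}_c(\Sigma;\ZZ_2)\ne0$.
In particular, $\dim\Sigma\ge n-1\ge2$.
The interior of $\Sigma$ is mapped locally isometrically to a round sphere of the same dimension and radius $\tfrac12$.
By Bonnet's argument, $\Sigma$ has diameter at most $\tfrac\pi2$; so, by the bow lemma, $f$ is injective on $\Sigma$.
The image $f(\Sigma)$ is a closed convex set with nonempty interior in that sphere; therefore, it is a disc or the whole sphere.
By the choice of $\Sigma$, it is the whole sphere, and $\dim\Sigma=n-1$.

The translates of $\Sigma$ are components of $S$.
They are all distinct, since $f$ is $\Gamma$-invariant and injective on $\Sigma$.

\parit{Step 4: cylinders.}
Cut $X$ along all the translates of $\Sigma$; each of them separates $X$.
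By a theorem of Atsushi Kasue \cite[Theorem B]{kasue}, \textit{a complete connected manifold with nonnegative Ricci curvature and disconnected minimal boundary is isometric to a product with an interval, provided that one boundary component is compact}.
Therefore, each piece is either a \emph{cylinder} $\Sigma\times[0,L]$, or a \emph{cap}, which has only one boundary component.
The pieces form a chain.

Let us find $f$ on a region isometric to $\Sigma\times I$, where $I$ is an interval with coordinate $t$.
By \eqref{eq:flat},
\[\II(v,v)=-\tfrac{16}3f-\partial_t^2f\]
for all unit vectors $v$ tangent to the slices $\Sigma\times\{t\}$.
Hence the slices are totally umbilic in $\RR^d$, so they are round spheres of radius $\tfrac12$.
In other words,
\[f(w,t)=o(t)+\tfrac12B(t)w,\qquad w\in\Sph^{n-1},\]
where $B(t)\colon\RR^n\to\RR^d$ are linear isometric embeddings.
Now $\II(v,v)=-2B(t)w$, and we get $B''=-\tfrac43B$ and $o''=-\tfrac{16}3o$.
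Setting $\theta=\tfrac2{\sqrt3}t$, we can write
\[
f(w,t)=\tfrac12(\cos\theta\cdot B_0w+\sin\theta\cdot B_1w)+\cos2\theta\cdot o_0+\sin2\theta\cdot o_1.
\]
The identity $|f|^2=\tfrac38$ implies that $o_0$ and $o_1$ have squared length $\tfrac18$ and are orthogonal to each other and to the images of $B_0$ and $B_1$.
Since the metric is a product, $B^{\top}B'=0$; so $B_0$ and $B_1$ are isometric embeddings with orthogonal images.
Up to congruence, $f$ is the map $F$ from \S~\ref{examples} with $j=1$ and $z=(\cos\theta,\sin\theta)$.

Assume there is a cap.
The element $g$ acts on the chain and moves each separating sphere.
Therefore, the chain is finite, and $g$ reverses it.
In particular, $g$ maps the middle cylinder $\Sigma\times[0,L]$ to itself, sending $t$ to $L-t$.
But $f(w,t)=f(w',t')$ only if $t-t'\in\tfrac{\sqrt3}2\pi\ZZ$ --- a contradiction.

Thus, $X=\Sigma\times\RR$, and $f$ is the universal covering of $V^n_1$.
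Since $M$ is compact, it is a finite covering of $V^n_1$.
\qeds

\paragraph{Final remarks.}
Let $\kappa_n$ be the infimum of $\kappa$ over all closed $n$-manifolds whose fundamental group is neither trivial nor infinite cyclic.
We have shown that
\[\tfrac53-\tfrac8{n-1}\le\kappa_n^2\le\tfrac53\quad\text{for}\quad n\ge4.\]
Some condition on the dimension is necessary in our sphere theorem: the Veronese embeddings of $\RP^4$, $\CP^4$, and $\HP^4$ have $\kappa=\sqrt{8/5}$.
However, I expect that the error term can be removed, and I was not able to do it.

\begin{thm}{Question}
Is it true that $\kappa_n=\sqrt{5/3}$ for all $n\ge5$?
\end{thm}

A bound on the category does not distinguish a sphere from a wedge of spheres.
Part (a) makes this distinction in degree one; for higher degrees, I do not have a proof.

\begin{thm}{Question}
Let $M$ and $k$ be as in our sphere theorem.
Is it true that the sum of the Betti numbers $b_1+\dots+b_k$ of $M$ is at most $1$?
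Can one take $k$ proportional to $n$?
\end{thm}

Finally, the rigidity theorem says nothing about simply connected manifolds with $\kappa=\sqrt{3/2}$.
They include the Veronese images of $\CP^3$ and $\HP^3$.

\end{document}
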